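\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Ext}{\operatorname{Ext}_{\scriptscriptstyle\mathrm{MHS}}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Holonomy and the Fundamental Group]
{Holonomy and the Fundamental Group of a Punctured Riemann Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H40, 14H30; Secondary 14F35}

\begin{abstract}
Let $p$ and $q$ be distinct points of a compact Riemann surface $\Xb$ of
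genus $g$ with canonical divisor $K$. Kaenders proved that a natural
extension in the mixed Hodge structure on $\pi_1(\Xb\setminus\{q\},p)$
has class $2g\,q-2\,p-K$ in $\Pic^0(\Xb)$. We give a short proof. It
applies Stokes' theorem to a connection on $\cO(-\Delta)$ over a triangle
in $\Xb\times\Xb$, whose three sides contribute the terms $K$, $p$ and $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a compact Riemann surface $\Xb$ of genus $g$, a puncture $q\in\Xb$ and
a basepoint $p$ on $X:=\Xb\setminus\{q\}$. Hain's mixed Hodge structure
(MHS) on $\pi_1(X,p)$ contains an extension of $H^1\otimes H^1$ by $H^1$.
The intersection form singles out a Hodge class in $H^1\otimes H^1$, and
the part of the extension above this class is a point of the Jacobian.
The main theorem of Kaenders \cite{Kae} says that this point is
\[
2g\,q-2\,p-K\quad\in\Pic^0(\Xb).
\]

Kaenders evaluates iterated integrals of length three on the surface
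relation. This gives a higher reciprocity law and a higher period
relation, which he combines with Riemann's formula for the Riemann constant
and with the relation of that constant to $K$. Arimatsu \cite{Ari} has
recently adapted this method to two punctures. A second approach is due to
Darmon, Rotger and Sols \cite{DRS}; see also Eskandari \cite{Esk}. They
express the extension through Abel--Jacobi images of $1$-cycles on
$\Xb^3$, among them the modified diagonal, and deduce a formula for every
Hodge class in $H^1\otimes H^1$.

We prove Kaenders' theorem, over $\Z$ and in every genus
(Theorem~\ref{main}), without higher period relations, theta functions or
cycles on $\Xb^3$. The iterated integral that occurs is the integral of the
Chern form of $\cO(-\Delta)$ over a triangle in $\Xb\times\Xb$. By Stokes'
theorem it is a holonomy of $\cO(K+2p)$ (see Theorem~\ref{triangle}). The
extension class can then be read off. The same argument recovers the
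formula of Darmon, Rotger and Sols (see Theorem~\ref{general}).

The ingredients have a history. The triangle comes from Chen's definition
of iterated integrals, and it underlies Beilinson's description of
truncated group rings by relative homology (\cite{DG}, \cite{Loo}). The
restriction of a divisor on $\Xb\times\Xb$ to the diagonal and the two axes
appears in \cite{DRS}, which is the closest earlier work. Prescribing the
curvature of $\cO(\Delta)$ and then restricting to the diagonal is
Arakelov's construction \cite{Ara}. Line bundles with connection have been
related to iterated integrals by Deligne \cite{Del} and, $p$-adically, by
Besser \cite{Bes}. Our contribution is the direct computation of the
extension by means of holonomy.

\section{Extensions and the Diagonal}\label{sec1}

We assume $g\ge1$, as $\Pic^0(\Xb)=0$ otherwise. Write $H^1$ for the Hodge
structure $H^1(\Xb)=H^1(X)$, and identify $H^1_\C$ with the space of
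harmonic $1$-forms. For $1$-forms $\varphi,\psi$ and a smooth path
$\gamma$, the iterated integral is
\[
\int_\gamma\varphi\psi:=\int_T\gamma^*\varphi(t_1)\wedge\gamma^*\psi(t_2),
\qquad T:=\{0\le t_1\le t_2\le1\},
\]
where $T$ is oriented by $dt_1\wedge dt_2$.

Let $J\subset\Z\pi_1(X,p)$ be the augmentation ideal. We regard
$f\in(J/J^3)^*$ as the function $\gamma\mapsto f(\gamma-1)$ on
$\pi_1(X,p)$; the integral elements are those with values in $\Z$. We need
two facts from the construction of the MHS \cite{Hain}.
\begin{enumerate}
\item There is an extension of MHSs
\[
m_{pq}:\quad 0\to H^1\to(J/J^3)^*\to H^1\otimes H^1\to0,
\]
dual to $0\to J^2/J^3\to J/J^3\to J/J^2\to0$.
\item Let $\varphi_j,\psi_j$ be harmonic $1$-forms on $\Xb$, and let $\mu$
be a smooth $(1,0)$-form on $X$ with a logarithmic singularity at $q$, such
that $\sum\varphi_j\wedge\psi_j+d\mu=0$. Then
$\int\sum\varphi_j\psi_j+\mu$ is an element of $(J/J^3)^*_\C$ above
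$\sum\varphi_j\otimes\psi_j$. It lies in $F^1$ if, for each $j$, one of
$\varphi_j,\psi_j$ has type $(1,0)$.
\end{enumerate}

Let $a_1,\dots,a_g,b_1,\dots,b_g$ be a symplectic basis of $H_1(\Xb,\Z)$
given by a canonical dissection, and let
$\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ be the dual basis of real
harmonic forms. Put
\[
\Pi(\varphi;\psi):=\sum_{\nu=1}^g\Big(\int_{a_\nu}\!\varphi\int_{b_\nu}\!\psi
-\int_{b_\nu}\!\varphi\int_{a_\nu}\!\psi\Big),\qquad
\fX:=\sum_{\nu=1}^g(\alpha_\nu\otimes\beta_\nu-\beta_\nu\otimes\alpha_\nu).
\]
For closed forms on $\Xb$ we have
$\Pi(\varphi;\psi)=\int_{\Xb}\varphi\wedge\psi$. The tensor $\fX$ is dual
to this pairing. As $H^{1,0}$ and $H^{0,1}$ are isotropic,
\begin{equation}\label{type}
\fX\in H^{1,0}\otimes H^{0,1}\;\oplus\;H^{0,1}\otimes H^{1,0}.
\end{equation}
We write $\int\fX$ for the iterated integral of this tensor and
$\wedge\fX:=2\sum\alpha_\nu\wedge\beta_\nu$ for its wedge product.

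\begin{definition}
Let $Q:=\Z\fX\cong\Z(-1)$, and let $k_{pq}\in\Ext(Q;H^1)$ be the pullback
of $m_{pq}$ along $Q\hookrightarrow H^1\otimes H^1$.
\end{definition}

These are the lattice and the generator used in \cite{Kae}. Let
$\Psi:\Ext(Q;H^1)\xrightarrow{\cong}\Pic^0(\Xb)$ be the natural
isomorphism, which we spell out in \ref{data}.

\begin{theorem}[Kaenders]\label{main}
The extension $k_{pq}$ satisfies $\Psi(k_{pq})=2g\,q-2\,p-K$.
\end{theorem}

\subsection{Holonomy}

Let $L$ be a holomorphic line bundle with a smooth connection $\nabla$. For
a local section $s$ without zeros, put $A_s:=\frac1{2\pi i}\nabla s/s$, so
that $A_{fs}=A_s+\frac1{2\pi i}\,df/f$. All our connections are
\emph{compatible} with the holomorphic structure, which means that $A_s$
has type $(1,0)$ when $s$ is holomorphic. The \emph{Chern form} is $-dA_s$.
The (logarithmic) \emph{holonomy} of a piecewise smooth loop $\gamma$ is
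\[
h_L(\gamma):=\int_\gamma A_s\quad\in\C/\Z,
\]
where $s$ is any section of $\gamma^*L$ over the circle without zeros.
Another choice of $s$ changes the integral by a winding number. Chern form
and holonomy commute with pullbacks and are additive in tensor products.
The holonomy is also additive under composition of loops, as one sees by
taking sections with the same value at the basepoint.

We use the following standard fact \cite[p.~148]{GH}.
\begin{equation}\label{ddbar}
\parbox{0.82\textwidth}{\itshape On a compact K\"ahler manifold, every
real closed $(1,1)$-form representing $c_1(L)$ is the Chern form of a
compatible connection on $L$.}
\end{equation}
Indeed, by the $\partial\bar\partial$-lemma the given form exceeds the
Chern form of a hermitian metric by $\frac{i}{2\pi}\partial\bar\partial f$
with $f$ real, and one multiplies the metric by $e^{-f}$.

We shall deduce Theorem~\ref{main} from the next statement, which does not
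involve the puncture and is proved in \ref{stokes}.

\begin{theorem}\label{triangle}
The line bundle $M:=\cO(K+2p)$ has a compatible connection with Chern form
$\wedge\fX$ such that
\[
h_M(\gamma)\equiv-\int_\gamma\fX\mod\Z
\]
for every smooth loop $\gamma$ in $\Xb$ based at $p$.
\end{theorem}

\subsection{Extension Data}\label{data}

Choose lifts $I\in F^1(J/J^3)^*_\C$ and $I_\Z\in(J/J^3)^*_\Z$ of $\fX$.
Carlson's isomorphism \cite{Car} sends $k_{pq}$ to the class of
$c:=I-I_\Z$ in $H^1_\C/(F^1+H^1_\Z)$, which does not depend on the choices.
Poincar\'e duality takes this class to the functional
$\omega\mapsto\Pi(\omega;c)$ in
$\Jac(\Xb)=H^0(\Xb,\Omega^1)^*/H_1(\Xb,\Z)$. With the Abel--Jacobi
isomorphism $u:\Pic^0(\Xb)\to\Jac(\Xb)$, the map $\Psi$ is given by
\[
u\big(\Psi(k_{pq})\big)=\Pi(\,\cdot\,;c).
\]
This is the normalization of \cite[\S1.2]{Kae}. The following lemma is the
classical description of $\Pic^0$ by flat bundles; we prove it in order to
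fix the sign.

\begin{lemma}\label{flat}
Let $N$ be a line bundle on $\Xb$ with a flat compatible connection. If
$I(\gamma)\equiv h_N(\gamma)\bmod\Z$ for all smooth loops $\gamma$ in $X$
based at $p$, then $\Psi(k_{pq})=N$.
\end{lemma}

\begin{proof}
Take a meromorphic section $s$ of $N$ whose divisor $\sum n_jx_j$ avoids
$p$. Let the loops $a_\nu,b_\nu$ start at $p$ and avoid $q$ and the $x_j$.
The form $A_s$ is closed and of type $(1,0)$, so it is a differential of
the third kind, with residue $n_j/2\pi i$ at $x_j$. The reciprocity law for
differentials of the first and third kinds \cite[p.~230]{GH} reads
\[
\Pi(\omega;A_s)=\sum_j n_j\int_p^{x_j}\omega
\qquad\text{for holomorphic }\omega,
\]
the paths being taken in the dissected surface. Thus
$\Pi(\,\cdot\,;A_s)=u(N)$. Since $I_\Z$ has values in $\Z$, the periods of
$c$ and $A_s$ along $a_\nu,b_\nu$ differ by integers. Hence
$\Pi(\,\cdot\,;c)=\Pi(\,\cdot\,;A_s)$ in $\Jac(\Xb)$.
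\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bundle $N:=\cO(2g\,q-2\,p-K)$ has degree $0$, so by \eqref{ddbar} it
has a flat compatible connection. Give $M$ the connection of
Theorem~\ref{triangle}. Then $M\otimes N=\cO(2g\,q)$ has a compatible
connection with Chern form $\wedge\fX$, and a holomorphic section $s$ with
divisor $2g\,q$. Put $\mu:=A_s$.

This is a smooth $(1,0)$-form on $X$ with $\wedge\fX+d\mu=0$. In a
coordinate $z$ centred at $q$ it equals $\frac{2g}{2\pi i}\frac{dz}{z}$
plus a smooth $(1,0)$-form. By (ii) and \eqref{type} we may therefore take
$I=\int\fX+\mu$. For a loop $\gamma$ in $X$ based at $p$ we get, modulo
$\Z$,
\[
I(\gamma)=\int_\gamma\fX+\int_\gamma\mu
\equiv-h_M(\gamma)+h_{M\otimes N}(\gamma)=h_N(\gamma).
\]
Lemma~\ref{flat} now gives $\Psi(k_{pq})=N$.
\end{proof}

\subsection{The Triangle}\label{stokes}

Let $v$ be a real $2$-form on $\Xb$ with integral $1$. On $\Xb\times\Xb$
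define
\[
\xi:=\sum_{\nu=1}^g\big(\pr_1^*\alpha_\nu\wedge\pr_2^*\beta_\nu
-\pr_1^*\beta_\nu\wedge\pr_2^*\alpha_\nu\big),\qquad
\theta:=\xi-\pr_1^*v-\pr_2^*v.
\]
The form $\theta$ is real and closed, and it has type $(1,1)$ by
\eqref{type}. It represents $-[\Delta]$, where $\Delta$ is the diagonal.
To see this it suffices, by the K\"unneth formula, to check that
$\int\theta\wedge\tau=-\int_\Delta\tau$ for $\tau=\pr_k^*v$ and for
$\tau=\pr_1^*\varphi\wedge\pr_2^*\psi$ with $\varphi,\psi$ harmonic. Both
sides equal $-1$ in the first case and $-\Pi(\varphi;\psi)$ in the second.

\begin{proof}[Proof of Theorem \ref{triangle}]
By \eqref{ddbar}, the bundle $L:=\cO(-\Delta)$ has a compatible connection
with Chern form $\theta$. Consider the three embeddings
\[
\delta(x)=(x,x),\qquad\iota_1(x)=(x,p),\qquad\iota_2(x)=(p,x).
\]
The pullback $\delta^*L$ is the conormal bundle of the diagonal, that is
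$\cO(K)$, and $\iota_1^*L=\iota_2^*L=\cO(-p)$. So
\begin{equation}\label{M}
M=\delta^*L\otimes\iota_1^*L^{-1}\otimes\iota_2^*L^{-1}
\end{equation}
inherits a compatible connection. Its Chern form is
\[
\delta^*\theta-\iota_1^*\theta-\iota_2^*\theta
=(\wedge\fX-2v)+v+v=\wedge\fX.
\]

Given a loop $\gamma$ based at $p$, define $\sigma:T\to\Xb\times\Xb$ by
$\sigma(t_1,t_2):=(\gamma(t_1),\gamma(t_2))$. The oriented boundary
$(0,0)\to(1,1)\to(0,1)\to(0,0)$ of $T$ is mapped to the composite of the
three loops $\delta\gamma$, $(\iota_1\gamma)^{-1}$ and
$(\iota_2\gamma)^{-1}$. As $T$ is contractible, $\sigma^*L$ has a smooth
section $e$ without zeros. Stokes' theorem gives, modulo $\Z$,
\[
h_M(\gamma)=h_L(\delta\gamma)-h_L(\iota_1\gamma)-h_L(\iota_2\gamma)
\equiv\int_{\partial T}A_e=-\int_T\sigma^*\theta.
\]
Each map $\pr_k\circ\,\sigma$ factors through an interval, so
$\sigma^*\pr_k^*v=0$. Therefore
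$\int_T\sigma^*\theta=\int_T\sigma^*\xi$, and this is $\int_\gamma\fX$ by
the definition of iterated integrals.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Other Hodge Classes}

The bundle $\cO(-\Delta)$ may be replaced by any holomorphic line bundle
$L$ on $\Xb\times\Xb$. Let $\fX_L\in H^1_\Z\otimes H^1_\Z$ be the middle
K\"unneth component of $c_1(L)$, and let $k_{pq}(L)$ be the pullback of
$m_{pq}$ along the map $\Z(-1)\to H^1\otimes H^1$ with $1\mapsto\fX_L$.
Define $M_L$ by the right hand side of \eqref{M}, and put $n:=\deg M_L$.
We obtain the formula of \cite[Corollary~2.6]{DRS} in the following form
(compare \cite[\S3.4]{Nem}).

\begin{theorem}[Darmon, Rotger, Sols]\label{general}
We have $\Psi(k_{pq}(L))=\cO(nq)\otimes M_L^{-1}$.
\end{theorem}

\begin{proof}
The tensor $\fX_L$ satisfies \eqref{type}. The class $c_1(L)$ is
represented by $\xi_L+n_1\pr_1^*v+n_2\pr_2^*v$ for some integers $n_1,n_2$,
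where $\xi_L$ is built from $\fX_L$ as $\xi$ was built from $\fX$. In the
argument of \ref{stokes}, the multiples of $v$ again cancel in the Chern
form of $M_L$ and vanish on $T$. So Theorem~\ref{triangle} holds for $M_L$
and $\fX_L$. Now apply \ref{data} to $N=\cO(nq)\otimes M_L^{-1}$ and a
meromorphic section of $\cO(nq)$ with divisor $nq$.
\end{proof}

\end{document}
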